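\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Regular Paths without Compactness]{Regular Paths and Topological Equivalence without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin proved that a Morse--Smale gradient field on a compact manifold can be deformed, through Morse--Smale gradient fields, into one which is standard near the critical points. We construct such a deformation for every Morse function with finite indices which satisfies Condition (C) on a complete Hilbert manifold. There may be infinitely many critical points. If the dimension is finite, or if the critical values are bounded below, the deformation is induced by an isotopy of homeomorphisms of the whole manifold which are smooth on every manifold of connecting orbits.

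As an application, we obtain the corner structure of the compactified moduli spaces, and the CW structure formed by the descending manifolds, for general metrics on Hilbert manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[thm.\ A and 4.1]{qin2}, Qin proved that, on a \emph{compact} manifold, a negative gradient field satisfying transversality can be joined to a locally trivial one by a regular path. This means that all fields on the path are negative gradient fields of the same function and satisfy transversality. The two ends of the path are then topologically conjugate. The statement goes back to Franks \cite[prop.\ 1.6]{franks}, and the construction to Newhouse and Peixoto \cite{np}.

That theorem serves to carry the results of \cite{qin1} on moduli spaces and CW structures from locally trivial metrics to general ones. Those results hold for every \emph{CF pair} $(M,f)$: here $M$ is a complete Hilbert--Riemannian manifold, and $f$ is a Morse function with finite indices satisfying the Palais--Smale Condition (C). We construct the regular path in this generality.

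Let $\cW(p,q;X)$ be the union of the orbits of $X$ from $p$ to $q$. Let $K^{a,b}(X)$ be the union of the $\cW(p,q;X)$ with $f(p),f(q)\in[a,b]$.

\begin{maintheorem}\label{thmA}
Suppose $(M,f)$ is a CF pair with metric $g$, and $X=-\nabla_g f$ satisfies transversality. Then there is a smooth family of metrics $g_s$, $0\le s\le1$, with $g_0=g$, whose fields $X_s=-\nabla_{g_s}f$ have the following properties.

(1). For every $s$, $(M,f)$ is a CF pair with respect to $g_s$, and $X_s$ satisfies transversality. The metric $g_1$ is locally trivial.

(2). Suppose $\dim M<\infty$, or the critical values of $f$ are bounded below. Then there is an isotopy of homeomorphisms $h_s:M\to M$, with $h_0=\id$, such that $h_s$ is a topological equivalence between $X$ and $X_s$. It fixes the critical points and maps each $\cW(p,q;X)$ diffeomorphically onto $\cW(p,q;X_s)$. If $X$ is complete, $h_s$ is a topological conjugacy.

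(3). Without the assumption in (2), for any regular values $a<b$, there is a continuous family of homeomorphisms $h_s:K^{a,b}(X)\to K^{a,b}(X_s)$ with the properties listed in (2).
\end{maintheorem}

In particular, ``compact manifold'' can be replaced by ``proper Morse function'' in \cite[thm.\ A]{qin2}. Indeed, a gradient-like field is a gradient \cite[lem.\ 2.2]{qin2}, and a conformal change, which preserves the orbits, makes the metric complete. For compact $M$, the smoothness of $h_s$ on $\cW(p,q)$ is an addition to that theorem.

One case is left open. If $\dim M=\infty$ and the critical values are unbounded below, we prove (1) and (3), but not the existence of an equivalence on all of $M$. Part (3) suffices for the following application.

\begin{maintheorem}\label{thmB}
Suppose $(M,f)$ is a CF pair satisfying transversality.

(1). Each compactified moduli space $\overline{\cM(p,q)}$ is a compact smooth manifold with faces. Its $k$-stratum is the union of the products $\cM(p,r_1)\times\cdots\times\cM(r_k,q)$, with their natural smooth structures.

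(2). Suppose $f$ is bounded below. Then each compactified descending manifold $\overline{\cD(p)}$ is homeomorphic to a closed disk with interior $\cD(p)$. For every $a$, the subspace $K^a=\bigcup_{f(p)\le a}\cD(p)$ of $M$ is a finite CW complex whose characteristic maps are the evaluation maps $e:\overline{\cD(p)}\to K^a$.
\end{maintheorem}

Theorem \ref{thmB} is proved in \cite{qin1} for locally trivial metrics. For general metrics, \cite{qin2} treats proper functions in finite dimensions, by embedding one compact piece at a time in a closed manifold. Wehrheim \cite{wehrheim} obtains corner structures on closed manifolds. Both papers transport the smooth structure by a homeomorphism, so they do not identify it on the strata. The CW structure on closed manifolds is also treated by Barraud and Cornea \cite{bc}, when there is one minimum, and by Abbondandolo and Majer \cite{am}, for all gradient-like Morse--Smale flows. In infinite dimensions, a result related to the topological content of Theorem \ref{thmA}(3) is Oliva's stability theorem for Morse--Smale systems on their attractors (see \cite{hmo}).

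The proof in \cite{qin2} changes the field only near the critical points, and then quotes the structural stability theorem of Palis and Smale \cite{ps}. Neither step is available here. Example \ref{example} gives a proper Morse function on a surface for which the field is nontrivial at just one critical point, and yet no compactly supported regular path makes it locally trivial.

We proceed one critical level at a time. Given a regular path on $f^{-1}([a,b])$, we use its conjugacies to move the attaching sphere of the next critical point. This preserves transversality, but the moved sphere need not be smooth. The main step is to make it smooth by arbitrarily small corrections of the conjugacies. We then realize its motion by changing the field in a collar. The corrections can be taken so small that the conjugacies converge.

Several ideas are borrowed. The induction over critical points follows \cite{ps}, and the linearized conjugacy equation is the basis of Robbin's work \cite{robbin}. Integrating a stratified vector field is the method of Thom's isotopy lemma, and our tame fields are a H\"older variant of Verdier's rugose fields \cite{verdier}. The smoothing step resembles Goresky's $\pi$-fibre condition \cite{goresky}. The limit argument adapts the usual inductive convergence criterion for homeomorphisms.

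Sections \ref{sec_lifts}--\ref{sec_straight} develop these tools. Sections \ref{sec_path} and \ref{sec_equiv} prove Theorem \ref{thmA}, and Section \ref{sec_moduli} proves Theorem \ref{thmB}.

\section{Preliminaries}\label{sec_prelim}

Throughout, $(M,f)$ is a CF pair, possibly of finite dimension. Put $I=[0,1]$ and $M^{a,b}=f^{-1}([a,b])$. We use three standard consequences of completeness and Condition (C) (see \cite{palais} and \cite[sec.\ 2]{qin1}). Each $M^{a,b}$ contains finitely many critical points. If it contains none, $|\nabla f|$ is bounded away from $0$ on it. A half-orbit on which $f$ is bounded exists for infinite time and converges to a critical point.

We write $\cD(p)$ and $\cA(p)$ for the descending (unstable) and ascending (stable) manifolds. \emph{Transversality} means that each $\cD(p)$ is transverse to each $\cA(q)$. Put $\cW(p,q)=\cD(p)\cap\cA(q)$ and $\cM(p,q)=\cW(p,q)/\mathbb R$. A \emph{topological equivalence} is a homeomorphism taking oriented orbits to oriented orbits. It is a \emph{conjugacy} if it also preserves time.

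A \emph{Morse chart} at $p$ has coordinates $(x_1,x_2)$ in a product $H_1\times H_2$ of Hilbert spaces, with $f=f(p)-\frac12|x_1|^2+\frac12|x_2|^2$. Here $\dim H_1<\infty$. A metric is \emph{trivial near $p$} if it is Euclidean in some Morse chart, and \emph{locally trivial} if this holds at every critical point. By Qin's Strengthened Morse Lemma \cite[thm.\ 3.1]{qin2}, which holds in Hilbert space, each critical point has a Morse chart in which its local descending and ascending manifolds for $X$ are $\{x_2=0\}$ and $\{x_1=0\}$. We fix such charts.

A \emph{cutoff} for a compact set is a smooth function with values in $[0,1]$ which equals $1$ near that set. Its support can be taken in any given neighborhood. We shall often use that a continuous map is bounded near a compact set. All partitions of unity below are finite.

\begin{definition}
A smooth family of metrics $g_s$, $s\in I$, is \emph{admissible} if each $g_s$ makes $(M,f)$ a CF pair, each $X_s=-\nabla_{g_s}f$ is complete, and each critical point has a neighborhood in which all $X_s$ are tangent to $\{x_1=0\}$ and $\{x_2=0\}$.
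\end{definition}

Fix an admissible family. It defines one flow $\phi_t$ on $M\times I$, which preserves $s$. In this context $\cD(p)$ and $\cA(p)$ denote the unions over all $s$, and $TM$ denotes the bundle tangent to the fibers $M\times\{s\}$. A subscript $0$ on a subset of $M\times I$ denotes its fiber at $s=0$. The \emph{saturation} of a set is the union of the orbits meeting it.

In the chart at $p$, write $X_s=(\xi_1,\xi_2)$, $A_{ik}=\partial\xi_i/\partial x_k$ and $\zeta_i=\partial\xi_i/\partial s$. The operators $A_{11}$ and $-A_{22}$ are positive definite at $x=0$, being diagonal blocks of $g_s^{-1}$. Also $\xi_i=0$ on $\{x_i=0\}$. Hence there are $\alpha,C,r>0$, with $Cr\le\alpha/2$, such that on the box $Q_p=\{|x_1|\le r,\ |x_2|\le r\}\times I$ we have
\begin{equation}\label{box}
\begin{gathered}
\langle A_{11}v,v\rangle\ge\alpha|v|^2,\qquad \langle A_{22}v,v\rangle\le-\alpha|v|^2,\\
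\|A_{12}\|+|\zeta_1|\le C|x_1|,\qquad \|A_{21}\|+|\zeta_2|\le C|x_2|,
\end{gathered}
\end{equation}
and, along orbits,
\begin{equation}\label{rates}
\alpha|x_1|\le\tfrac{d}{dt}|x_1|\le C|x_1|,\qquad -C|x_2|\le\tfrac{d}{dt}|x_2|\le-\alpha|x_2|.
\end{equation}
An orbit through the interior of $Q_p$ can enter the box only above the level $f(p)$, and leave it only below that level. So it visits the box once. In the interior, $\cA(p)=\{x_1=0\}$ and $\cD(p)=\{x_2=0\}$.

The next lemma is a familiar consequence of finite indices (compare \cite[thm.\ 3.1 and 3.2]{qin1}).

\begin{lemma}\label{compact}
Suppose $y_j\to y$ in $M\times I$, $t_j\ge0$, and $f(\phi_{t_j}y_j)$ is bounded below. Then $\phi_{t_j}y_j$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We may assume $t_j\to\infty$. Then $f$ is bounded below on the orbit of $y$, so $y\in\cA(q)$ for some $q$. For large $j$, the orbit of $y_j$ lies in $Q_q$ from a fixed time until an exit time $T_j\le\infty$, and $T_j\to\infty$. At time $\min(t_j,T_j)$, the coordinate $x_2$ tends to $0$ and $x_1$ lies in a compact ball. So these points subconverge. If $t_j\le T_j$ infinitely often, we are done. Otherwise the exit points subconverge to a point below the level $f(q)$, and we start again from them. This can happen only finitely often.
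\end{proof}

Let $a<b$ be regular values. We call $[a,b]$ a \emph{regular interval} if, for all $s$, transversality holds for all pairs of critical points in $M^{a,b}$. Let $\Omega=\Omega^{a,b}$ be the saturation of $M^{a,b}\times I$. It is open. Its two \emph{ends} are the \emph{top} $f^{-1}(b)\times I$ and the \emph{bottom} $f^{-1}(a)\times I$.

An orbit in $\Omega$ either crosses the top or comes from a critical point $p\in M^{a,b}$. Its \emph{source} is the symbol $+$ or the point $p$, accordingly. Its \emph{target} is likewise the symbol $-$ or a critical point $q$. The points with a given source and target form a \emph{stratum}. Near a point with source $p$ and target $q$, the stratum is the zero set of
\begin{equation}\label{slice}
z=(x_1\circ\phi_{t_0},\ x_2\circ\phi_{-t_0}),
\end{equation}
where $t_0$ is large and the two components are read in $Q_q$ and $Q_p$. A component is omitted if the corresponding end of the orbit is $\pm$. For a regular interval, $z$ is a submersion on the fibers. Thus the strata are submanifolds, given by $z=0$ in suitable coordinates $(y,z,s)$. Let $T_x\subseteq TM$ be the tangent space at $x$ to the intersection of the stratum with the fiber.

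Having source $+$ is an open condition, and so is having target $-$. Applying Lemma \ref{compact} to the compact disks $\{x_2=0\}\subseteq Q_p$, we see that two sets are compact: the set of points of the bottom whose source is critical, and the set $\bigcup_s K^{a,b}(X_s)\times\{s\}$.

\section{Tame Lifts}\label{sec_lifts}

In this section, $[a,b]$ is a regular interval. We show that certain continuous vector fields on $\Omega$ generate conjugacies.

\begin{definition}
A map $F$ from an open subset of $\Omega$ to a Banach space, or a section of a smooth Banach bundle, is \emph{tame} if the following holds. For each point $x$, with stratum $W$, there are a smooth $F_0$ and constants $C',\nu>0$ such that
\[
\|F-F_0\|\le C'\operatorname{dist}(\cdot,W)^\nu\quad\text{near }x.
\]
\end{definition}

Tame maps are continuous, and are smooth on each stratum. A smooth function of finitely many tame maps is tame. A tame map remains tame for the finer strata of a larger regular interval. We identify a function on an end with its flow invariant extension. Since the projection along orbits is smooth and preserves strata, a tame map restricts to a tame function on an end.

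\begin{definition}
A \emph{lift} is a tame, flow invariant vector field $Z$ on $\Omega$ with $ds(Z)=1$. A \emph{vertical field} is a tame, flow invariant section of $\Hom(E,TM)$ over $\Omega$, for some Hilbert space $E$.
\end{definition}

In a box, write either kind of field as $F=\kappa\partial_s+(F_1,F_2)$, where $\kappa=1$ or $0$. Invariance means that, along orbits,
\begin{equation}\label{variation}
\dot F_1=A_{11}F_1+A_{12}F_2+\kappa\zeta_1,\qquad
\dot F_2=A_{21}F_1+A_{22}F_2+\kappa\zeta_2.
\end{equation}
On $\{x_1=0\}$ we have $\dot F_1=A_{11}F_1$, and $F_1$ is bounded as $t\to+\infty$ by continuity. So $F_1=0$ there. Similarly $F_2=0$ on $\{x_2=0\}$. Therefore \emph{lifts and vertical fields are tangent to the strata}.

In particular, a lift has a local integral curve through each point, inside the stratum. We parametrize integral curves by $s$, and call a curve \emph{complete} if it is defined on $I$. A lift is complete if all its maximal integral curves are.

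\begin{lemma}\label{stability}
Let $Z$ be a lift.

(1). Its integral curves are unique and stay in their strata. They exist for a uniform time through the points of a compact set.

(2). Let $Z_j$ be continuous invariant vector fields on $\Omega$, with $ds(Z_j)=1$, which have local integral curves through all points. Suppose $Z_j\to Z$ locally uniformly. Let $\gamma$ be a complete integral curve of $Z$, and let $\gamma_j$ be maximal integral curves of $Z_j$ with $\gamma_j(s_j)\to\gamma(s_0)$. Then $\gamma_j$ is complete for large $j$, and $\gamma_j\to\gamma$ uniformly.
\end{lemma}

\begin{proof}
Fix $x$ in a stratum $W$ with source $p$ and target $q$. If either is $\pm$, the corresponding part of the argument is omitted. Write $Q(\epsilon)$ for the open box of radius $\epsilon$. Choose $\epsilon$ such that $Z$ is bounded, and $Z_j\to Z$ uniformly, on $Q_p(2\epsilon)$ and $Q_q(2\epsilon)$. Choose $t_0$ in \eqref{slice} and a coordinate neighborhood $U$ of $x$ with
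\[
\phi_{t_0}U\subseteq Q_q(\epsilon),\qquad \phi_{-t_0}U\subseteq Q_p(\epsilon).
\]
Shrinking $U$, we may assume that, on $U$, the field $Z$ is bounded, $Z_j\to Z$ uniformly, and $|Z-F_0|\le C'|z|^\nu$ with $F_0$ Lipschitz. Let $B$ bound $Z$ and $Z_j$, for large $j$, on $U$ and on the two boxes of radius $2\epsilon$.

An integral curve of bounded speed in a closed coordinate ball has limits at the ends of its interval, so it can be continued. Hence there are a neighborhood $U'$ of $x$ and $\delta<\epsilon/2B$ with this property: maximal integral curves of $Z$ or $Z_j$ which meet $U'$ at a parameter $s'$ exist and stay in $U$ for $|s-s'|\le2\delta$, $s\in I$.

Now let $\gamma$ be an integral curve of $Z$ \emph{inside $W$}, with $\gamma(s_0)\in U'$, and let $\gamma_j(s_j)\to\gamma(s_0)$. Fix $T>0$. For large $j$ we have $\phi_t\gamma_j(s_j)\in Q_q(\epsilon)$ for all $t\in[t_0,t_0+T]$. By invariance, each $\phi_t\gamma_j$ is an integral curve of $Z_j$. The speed bound therefore gives $\phi_t\gamma_j(s)\in Q_q(2\epsilon)$ for these $t$ and for $|s-s_0|\le\delta$. By \eqref{rates},
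\[
|x_1(\phi_{t_0}\gamma_j(s))|\le2\epsilon e^{-\alpha T}.
\]
The same argument applies at $p$. As $T$ is arbitrary, $z(\gamma_j(s))\to0$ uniformly for $|s-s_0|\le\delta$. Since $Z=F_0$ along $\gamma$, we get
\[
|\gamma_j'-\gamma'|\le\operatorname{Lip}(F_0)\,|\gamma_j-\gamma|+o(1).
\]
By Gronwall's inequality, $\gamma_j\to\gamma$ uniformly for $|s-s_0|\le\delta$.

Taking $Z_j=Z$ shows that any integral curve through $x$ agrees locally with the one inside $W$. This proves (1). Covering $\gamma(I)$ by finitely many sets $U'$ and iterating proves (2).
\end{proof}

By Lemma \ref{stability}, the union $\Omega^c$ of the complete integral curves of $Z$ is open and invariant. Following these curves defines a homeomorphism
\begin{equation}\label{Psi}
\Psi:\Omega^c_0\times I\longrightarrow\Omega^c,\qquad \Psi(x,s)=(h_s(x),s).
\end{equation}
Each $h_s$ conjugates $X_0$ to $X_s$, because $Z$ is invariant. The map $\Psi$ is a diffeomorphism on each stratum, because $Z$ is smooth there.

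\begin{remark}\label{completeness}
If a union of strata is the saturation of a compact set, it lies in $\Omega^c$. Indeed, the uniform existence time in Lemma \ref{stability}(1) holds on the whole saturation by invariance.
\end{remark}

\section{An Extension Lemma}\label{sec_extension}

We now construct lifts, together with enough vertical fields to correct them.

\begin{definition}
A \emph{frame} for an end $N$ is a vertical field which vanishes on all orbits missing $N$. We call $N$ \emph{well framed} if, for each $y\in N$, some frame $J$ has $\operatorname{im}J(y)=T_y$.
\end{definition}

For a surjection $T$ of Hilbert spaces, let $T^+=T^*(TT^*)^{-1}$. This right inverse depends smoothly on $T$.

\begin{lemma}\label{frames}
(1). If $J$ is a frame for $N$, and $c$ is a bounded tame vector or operator valued function on $N$, then $Jc$, extended by zero, is a frame.

(2). Suppose $N$ is well framed and $\Delta\subseteq N$ is compact. Let $H$ be a Hilbert space, and $\Lambda$ a continuous section of $\Hom(TM,H)$ near $\Delta$ with $\Lambda T_y=H$ for $y\in\Delta$. Then there is a frame $J$ such that $\Lambda J$ is surjective near $\Delta$.
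\end{lemma}

\begin{proof}
(1). We only need to check a point whose orbit misses $N$. Then $J$ vanishes on its stratum $W$, so $\|J\|\le C'\operatorname{dist}(\cdot,W)^\nu$ nearby, for some $C',\nu>0$. Since $c$ is bounded, $Jc$ satisfies such an estimate too.

(2). Surjectivity is an open condition. Take the direct sum of finitely many frames.
\end{proof}

The proof of (1) also shows that, if $c$ is only tame for a larger regular interval, then so is $Jc$.

Suppose $[a,b']$ is a regular interval, $b\in(a,b')$ is a regular value, and $(b,b')$ contains exactly one critical value. Here and later, we write as if there were only one critical point $p$ on this level. If there are several, the constructions take place in disjoint sets and are made simultaneously. We have $\Omega^{a,b'}=\Omega^{a,b}\sqcup\cA(p)$. Let $N$ be the top of $\Omega^{a,b}$, and let $S$ be the compact set $\cD(p)\cap N$.

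\begin{lemma}[Extension]\label{extension}
Suppose $N$ is well framed. Let $F$ be a lift or a vertical field on $\Omega^{a,b}$. Let $m_0=0$ in the first case, and $m_0\in\Hom(E,H_2)$ in the second. Then there are a frame $J$ for $N$ and a continuous function $c$ near $S$ with the following properties.

(1). For every cutoff $\chi$ for $S$ with sufficiently small support, $F+J\chi c$ extends to a lift, respectively a vertical field, on $\Omega^{a,b'}$. The extension equals $\kappa\partial_s+(0,m_0)$ on $\{x_1=0,\ |x_2|=r\}\subseteq Q_p$.

(2). The function $c$ vanishes at the points of $S$ where $F$ is tangent to $\cD(p)$. If $F$ is vertical and $m_0=0$, then $c$ vanishes wherever $F$ does.
\end{lemma}

\begin{proof}
Define $L$, with values in $\Hom(H_1,H_2)$, and $m$ on $Q_p-\{x_2=0\}$ by solving
\begin{align*}
\dot L&=A_{21}+A_{22}L-LA_{11}-LA_{12}L,\\
\dot m&=(A_{22}-LA_{12})m+\kappa(\zeta_2-L\zeta_1)
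\end{align*}
along orbits, with $L=0$ and $m=m_0$ on the entrance face $\{|x_2|=r\}$. Let $\tau$ be the time since the entrance. By \eqref{box} and \eqref{rates}, the upper Dini derivative satisfies
\[
D^+\|L\|\le-2\alpha\|L\|+\tfrac\alpha2\|L\|^2+\tfrac\alpha2e^{-\alpha\tau}.
\]
By comparison, $L$ exists throughout the box and $\|L\|\le e^{-\alpha\tau}$. It follows that $D^+\|m\|\le-\frac\alpha2\|m\|+\alpha e^{-\alpha\tau}$, so $\|m\|\le(\|m_0\|+2)e^{-\alpha\tau/2}$. As $|x_2|\ge re^{-C\tau}$, we obtain
\begin{equation}\label{Lm}
\|L\|+\|m\|\le C'|x_2|^\nu,\qquad \nu=\alpha/2C.
\end{equation}
Put $L=0$ and $m=0$ on $\{x_2=0\}$; the differential equations hold there as well. Off this set, $L$ and $m$ are smooth. So they are tame for $[a,b']$ in the interior of the box.

Let $w=F_2-LF_1-m$. A direct computation from \eqref{variation} gives
\begin{equation}\label{w}
\dot w=(A_{22}-LA_{12})w.
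\end{equation}
For $y\in N$ near $S$, let $y^*=\phi_{-t}y$ be the point of its orbit in $Q_p$ with $|x_1|=r/2$. For $v\in T_yM$, put $\Lambda v=v_2-L(y^*)v_1$, where $(v_1,v_2)=D\phi_{-t}v$. If $y\in S$, then $L(y^*)=0$, so $\ker\Lambda$ is the tangent space of the descending manifold. Transversality gives $\Lambda T_y=H_2$, where $T_y$ refers to the strata of $\Omega^{a,b}$. Choose $J$ by Lemma \ref{frames}(2), and put
\[
c(y)=-(\Lambda J)^+(y)\,w(y^*).
\]
Then (2) holds. The function $c$ is tame for $[a,b']$, and hence so is $F'=F+J\chi c$ on $\Omega^{a,b}$.

The function $w'$ associated with $F'$ vanishes at $y^*$ for all $y$ near $S$. Consider a point of $Q_p$ with $|x_1|$ positive and small. Its orbit reaches $\{|x_1|=r/2\}$ after a time $T\ge C^{-1}\log(r/2|x_1|)$, at a point with $|x_2|\le re^{-\alpha T}$. That point is close to the compact set $\{|x_1|=r/2,\ x_2=0\}$. So $w'=0$ there, and $F'$ is uniformly bounded there. By \eqref{w}, $F_2'=LF_1'+m$ along the whole segment. Thus
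\[
\dot F_1'=(A_{11}+A_{12}L)F_1'+A_{12}m+\kappa\zeta_1.
\]
The quadratic form of $A_{11}+A_{12}L$ is at least $\alpha/2$, and the other terms are $O(|x_1|)$. Integrating backwards gives $\|F_1'\|=O(e^{-\alpha T/2})$ at our point. Therefore
\begin{equation}\label{limit}
\|F'-\kappa\partial_s-(0,m)\|\le C''|x_1|^\nu.
\end{equation}
Define $F'=\kappa\partial_s+(0,m)$ on $\{x_1=0\}$. This solves \eqref{variation}, since $A_{12}$ and $\zeta_1$ vanish there. Extend it over $\cA(p)$ by the flow. By \eqref{limit}, $F'$ is tame at the noncritical points of $\cA(p)$. By \eqref{Lm} and \eqref{limit}, it is tame along $\{p\}\times I$.
\end{proof}

\begin{lemma}\label{existence}
For every regular interval, a lift exists and both ends are well framed.
\end{lemma}

\begin{proof}
We use induction on the number of critical values. If there are none, $\Omega$ is the product of either end with $\mathbb R$, and we extend smooth sections over an end by the flow. For the inductive step, use the notation of Lemma \ref{extension}. That lemma provides a lift.

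Let $y$ lie in the top of $\Omega^{a,b'}$. If $y\in\cA(p)$, apply Lemma \ref{extension} with $F=0$, $E=H_2$ and $m_0=\id$. The result spans $T_y$. It vanishes on $\cD(p)$ and on the orbits with a critical source in $M^{a,b}$, so it is a frame. If $y\notin\cA(p)$, its orbit meets $N$ at a point $y'\notin S$. Take a frame spanning $T_{y'}$, and multiply it by a cutoff for $\{y'\}$ on $N$ which vanishes near $S$. The product vanishes near $\cA(p)$, and extends by zero to the required frame.

Let $y$ lie in the bottom. The new space $T_y$ is a closed subspace of the old one. Restricting the domain of an old frame, we get a frame $F$ for the bottom of $\Omega^{a,b}$ whose image at $y$ is the new $T_y$. Apply Lemma \ref{extension} with $m_0=0$. If $y\notin\cD(p)$, take $\chi$ to vanish on the orbit of $y$. By (2) of that lemma, the value at $y$ is unchanged in both cases, and the result still vanishes on the old orbits missing the bottom. It also vanishes on $\cA(p)$. So it is the required frame.
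\end{proof}

\section{A Straightening Lemma}\label{sec_straight}

Let $Z$ be a lift for a regular interval $[a,b]$, and let $N$ be an end.

\begin{definition}
A \emph{correction} of $Z$ at $N$ is a sequence $Z_j=Z+J\chi_jc$, defined for large $j$, of the following form. The field $J$ is a frame for $N$. The function $c$ is continuous near a compact set $\Delta\subseteq N$ and vanishes on $\Delta$. The $\chi_j$ are cutoffs for $\Delta$ supported within distance $1/j$ of it. Each $Z_j$ is a lift, or the restriction of a lift for a larger regular interval.
\end{definition}

To \emph{make} a correction is to replace $Z$ by one $Z_j$. The index $j$ may always be taken as large as we wish.

\begin{lemma}\label{small}
Suppose $Z$ is complete and $Z_j$ is a correction at the top. Then $Z_j$ is complete on $\Omega^{a,b}$ for large $j$. Let $\Psi_j$ be its map \eqref{Psi}, and put $\theta_j=\Psi^{-1}\Psi_j$.

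(1). The homeomorphism $\theta_j$ of $\Omega_0\times I$ commutes with the flow of $X_0$, and preserves $s$ and the strata. It is the identity for $s=0$ and on $K^{a,b}(X_0)\times I$.

(2). Suppose $x_j\in M^{a,b}\times I$ and $\theta_jx_j\ne x_j$ for infinitely many $j$. Then, along a subsequence of these $j$, the points $x_j$, $\theta_jx_j$ and $\theta_j^{-1}x_j$ converge to a common limit.
\end{lemma}

\begin{proof}
Since $\sup\|\chi_jc\|\to0$, we have $Z_j\to Z$ locally uniformly. Call a maximal integral curve of $Z_j$ \emph{affected} if it meets the saturation of the support of $\chi_j$. An unaffected curve is an integral curve of $Z$, and is complete.

Suppose we have affected curves $\gamma_j$ for infinitely many $j$. Translating them by the flow, we may assume that $\gamma_j$ meets the support of $\chi_j$. The meeting points subconverge to a point of $\Delta$. By Lemma \ref{stability}, along this subsequence the $\gamma_j$ are eventually complete, and they converge to an integral curve $\gamma$ of $Z$ through $\Delta$. In particular, only finitely many $Z_j$ are incomplete. Now (1) follows from \eqref{Psi} and the vanishing of $J$ on the orbits missing $N$.

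For (2), write $x_j=(u_j,s_j)$. The curve of $Z_j$ starting at $(u_j,0)$ is affected, so the preceding argument applies. The orbit of $\gamma(0)$ crosses the top, because $\gamma$ stays in a stratum. Hence, along a subsequence, the points where the orbits of the $u_j$ cross $f^{-1}(b)$ converge. By Lemma \ref{compact}, $x_j$ subconverges to some $x$. Lemma \ref{stability} gives $\Psi_jx_j\to\Psi x$ and $\Psi_j^{-1}\Psi x_j\to x$.
\end{proof}

Let $\Sigma\subseteq N$ be the set of points whose orbits miss the other end. Put $N^c=N\cap\Omega^c$. Projecting $\Psi$ along orbits gives a homeomorphism $\overline\Psi:N^c_0\times I\to N^c$, which is a diffeomorphism on each stratum.

Let $S_0\subseteq N_0$ be a closed submanifold, transverse to the strata at $s=0$. Assume that it is the zero set of a submersion $u$ from an open subset of $N_0$ to a Hilbert space $H$. Define
\[
S(Z)=\overline\Psi\big((S_0\cap N^c_0)\times I\big).
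\]
This set is closed in $N^c$, but it need not be smooth along $\Sigma$.

\begin{lemma}[Straightening]\label{straight}
Suppose that either

(a) $N$ is the top, $Z$ is complete and $S_0$ is compact; or

(b) $N$ is the bottom.

\noindent Then $\Sigma\subseteq N^c$. After finitely many successive corrections, $S(Z)$ is a smooth submanifold on which $s$ is a submersion. Moreover, its fibers are transverse to the strata, and $Z$ is tangent to its saturation.
\end{lemma}

\begin{proof}
In case (a), completeness survives corrections by Lemma \ref{small}. In case (b), $\Sigma$ is compact, so $\Sigma\subseteq N^c$ for every lift by Remark \ref{completeness}. In both cases $S_0\cap\Sigma$ is compact.

Define $G$ near $S(Z)$ by $G(\overline\Psi(y,s))=u(y)$. As an invariant function, it is constant along the integral curves of $Z$. Its zero set is $S(Z)$. It is smooth on each stratum, and at its zeros it is a submersion on the fibers of each stratum. So it suffices to make $G$ smooth near $S(Z)$. It is already smooth on the open stratum $N-\Sigma$.

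List the critical points $q_1,\dots,q_l$ of $M^{a,b}$ by increasing distance of their values from the level of $N$. Let $\Sigma^k$ be the set of points of $N$ whose orbits have one of $q_1,\dots,q_k$ as a limit. If an orbit tends to $q_i$, every nearby orbit either tends to $q_i$ or passes beyond its level. Hence $\Sigma^k$ is closed, and
\[
\Delta^k=S(Z)\cap\Sigma^k=\overline\Psi\big((S_0\cap\Sigma^k)\times I\big)
\]
is compact. Suppose $G$ is smooth near $\Delta^{k-1}$, which is vacuous for $k=1$. We make it smooth near $\Delta^k$.

There is a smooth function $G_0$ near $\Delta^k$ which agrees with $G$ on $\Sigma^k$ and on $\{s=0\}$. By a partition of unity, it is enough to construct it locally. Near $\Delta^{k-1}$, take $G$. Near another point of $\Delta^k$, choose coordinates $(y,z,s)$ in which $\Sigma^k=\{z=0\}$. Take $G(y,0,s)$ if the point has $s>0$, and take
\[
G(y,0,s)+G(y,z,0)-G(y,0,0)
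\]
if it has $s=0$.

Extend $G_0$ invariantly. Put $\Lambda=dG_0|_{TM}$ and $w=dG_0(Z)$. Then $\Lambda T_y=H$ for $y\in\Delta^k$. The function $w$ is tame. It vanishes on $\Sigma^k$, since $Z$ is tangent to the strata and $G_0=G$ there. Choose $J$ by Lemmas \ref{existence} and \ref{frames}, and let $\chi_j$ be cutoffs for $\Delta^k$ with shrinking supports. Then
\[
Z_j=Z-J\chi_j(\Lambda J)^+w
\]
is a correction. It equals $Z$ on the saturation of $\Sigma^k$, so it does not change $\Delta^k$.

Fix a large $j$. We have $dG_0(Z_j)=0$ on the saturation of a neighborhood of $\Delta^k$. The integral curves through $\Delta^k$ stay in the saturation of $\Delta^k$. By continuity of \eqref{Psi}, $G_0$ is therefore constant along every integral curve of $Z_j$ passing sufficiently close to $\Delta^k$. Since $G_0=u$ at $s=0$, the new function $G$ equals $G_0$ near $\Delta^k$. This completes the induction.
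\end{proof}

\section{A Regular Path}\label{sec_path}

In this section we prove (1) and (3) of Theorem \ref{thmA}.

We may assume that $X$ is complete. Indeed, the metrics $(1+s|X|^2)g$ are complete, satisfy Condition (C), and have the same gradient orbits. The last one has a bounded, hence complete, gradient. If $X$ is incomplete, we first follow this path, with $h_s=\id$, and concatenate smoothly.

A \emph{stage} consists of an admissible family with $g_0=g$, and a regular interval $[a,b]$ for it, subject to two conditions. First, $g_s=g$ outside $M^{a+\epsilon,b-\epsilon}$ for some $\epsilon>0$. Second, $g_1$ is trivial near every critical point in $M^{a,b}$.

\begin{lemma}\label{step}
Suppose a stage is given. Enlarge its interval, upwards or downwards, to an interval with regular endpoints containing exactly one more critical value. Then there is a stage on the larger interval whose family differs from the given one only over the interior of the added interval.

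Suppose the enlargement is upwards and the given stage has a complete lift. Then finitely many corrections at the top produce a field which extends to a complete lift for the new stage.
\end{lemma}

\begin{proof}
Let $p$ be the new critical point and $N$ the end facing it. In the upward case, put $S_0=\cD(p)\cap N_0$. It is compact. It is the zero set of the submersion $u$ which records $x_2$ at the point where an orbit of $X$ crosses $\{|x_1|=r/2\}$ in $Q_p$. In the downward case, put $S_0=\cA(p)\cap N_0$, and exchange $x_1$ and $x_2$. This set is closed, since no critical value lies between $N$ and $p$. In both cases $S_0$ is transverse to the strata, because $X$ satisfies transversality.

\emph{Step 1: an isotopy of the level.}
Choose a lift $Z$, the complete one if it is given. We construct a smooth field $V=\partial_s+V_s$ on $N$ with two properties. The part $V_s$ is bounded and supported in an arbitrarily small neighborhood of a fixed compact set. Its flow $k_s$, which exists on $I$ since $N_0$ is complete, makes $k_s(S_0)$ transverse to the strata for every $s$.

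In the upward case with $Z$ complete, apply Lemma \ref{straight}(a). Then $S(Z)$ is compact. By a partition of unity, choose $V$ tangent to $S(Z)$ and equal to $\partial_s$ away from it. The fibers of $S(Z)$ are then the $k_s(S_0)$.

In the downward case, apply Lemma \ref{straight}(b). Let $\overline Z$ be the projection of $Z$ to $N$ along the flow. It is smooth off the compact set $\Sigma$, and tangent to $S(Z)$. Take a cutoff $\psi$ for $\Sigma$ with small support, on which $\overline Z$ is bounded. Choose neighborhoods $O'\subseteq O$ of $\Sigma$, both of the form $\overline\Psi(\,\cdot\times I)$, such that $O$ is open, $\psi=1$ on $O$, and $O'$ is closed in $N$. Near each point of $\Sigma$ there is a bounded smooth field with $ds=1$ tangent to $S(Z)$. Patch finitely many of these, inside $O'$, with $\psi\overline Z+(1-\psi)\partial_s$. We get a smooth field $V$ which is tangent to $S(Z)$ in $O$ and equals $\overline Z$ on $O-O'$.

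The set $O-O'$ is a union of complete integral curves of $V$. So, by uniqueness and connectedness, an integral curve meeting $O'$ stays in $O'$. Consequently $k_s(S_0)$ agrees with the fiber of $S(Z)$ in $O'$. This gives transversality along $\Sigma$. Elsewhere the stratum is open.

The remaining possibility is an upward enlargement for which no complete lift is given. Here a lift which is complete on all of $\Omega^{a,b}$ is not needed. It suffices to have one for which $\Omega^c$ contains the compact set $S_0$. Indeed, this property survives corrections with large $j$ by Lemma \ref{stability}(2), and the proof of Lemma \ref{straight}(a) uses only the curves near $S(Z)$. Such a lift is provided by Lemma \ref{bigdomain} below. We then choose $V$ as in the first case.

\emph{Step 2: the new metrics.}
Choose a closed interval of regular values which starts at the level of $N$ and points towards $f(p)$. Call its preimage the \emph{collar}. The orbits of $X$ identify the collar with the product of $N_0$ and this interval. This transports $V_s$ to all its levels. Choose a smooth function $\sigma$ on the interval, with values in $[0,1]$, equal to $1$ near the level of $N$ and to $0$ near the other endpoint. Choose a smooth $\beta\ge0$, supported in its interior, with $\int\beta\ge1$ and $\int\sqrt\beta\ge1$. On the collar, put
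\[
R_s=s\,\sigma'(f)\,(Xf)\,V_{s\sigma(f)},\qquad \lambda_s=1+s\beta(f)|X|^2,
\]
\[
P_sv=v-\frac{\langle X,v\rangle}{|X|^2}X+\frac{\langle X+R_s,v\rangle}{\lambda_s|X|^2}(X+R_s),
\]
where inner products refer to $g$. We take the support of $V_s$ so small that $Xf$ and the derivative of the product identification are bounded over it. Then $R_s$ is bounded.

We have $R_s\perp X$, and $|X|$ is bounded away from $0$ on the collar. So $P_s$ is positive, invertible and uniformly bounded. It is the identity for $s=0$ and near the boundary of the collar. Define $g_s=g(P_s^{-1}\cdot,\cdot)$ there. Then
\begin{equation}\label{collar}
X_s=P_sX=\frac{X+R_s}{\lambda_s},\qquad |df|_{g_s}^2=-X_sf=\frac{|X|^2}{1+s\beta(f)|X|^2}.
\end{equation}
In the product coordinates, the orbits of $X_s$ are the curves $\ell\mapsto(k_{s\sigma(\ell)}(y),\ell)$.

Next take a cutoff $\rho$ for $\{p\}$ with small support in the Morse chart. There define the dual metric by $g_s^{-1}=(1-s\rho)g^{-1}+s\rho\,g_{\mathrm{Eucl}}^{-1}$, so that
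\[
X_s=(1-s\rho)X+s\rho\,(x_1,-x_2).
\]
This field is tangent to both axes, and $g_1$ is trivial near $p$. Leave the family unchanged elsewhere.

The new metrics dominate a constant multiple of the old ones, so they are complete. Condition (C) holds, because $|df|_{g_s}$ is bounded away from $0$ on the collar, and $g_s$ is uniformly equivalent to $g$ on the support of $\rho$. A half-orbit with bounded $f$ exists for infinite time, and any other half-orbit is eventually an orbit of $X$. So the new family is admissible.

The invariant manifold of $p$ facing $N$ is unchanged up to the collar. Hence, at parameter $s$, it meets the level of $N$ in $k_s(S_0)$. By Step 1, the larger interval is regular. We have a new stage.

\emph{Step 3: the new lift.}
Suppose the enlargement is upwards and $Z$ is complete. The old and new families agree near $M^{a,b}$. So there is a unique flow equivariant diffeomorphism between their sets $\Omega^{a,b}$ which is the identity on $M^{a,b}\times I$. We use it to identify these sets.

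Now $\cD(p)\cap N=S(Z)$, and $Z$ is tangent to $\cD(p)$. So the function $c$ of Lemma \ref{extension} vanishes on $S(Z)$. With shrinking cutoffs, that lemma gives a correction whose members extend to lifts on the larger interval. They are complete on $\Omega^{a,b}$ for large $j$ by Lemma \ref{small}. They are complete on $\cA(p)$ by invariance, since they equal $\partial_s$ on $\{x_1=0,\ |x_2|=r\}$ and on $\{p\}\times I$.
\end{proof}

It remains to supply the lift used at the end of Step 1.

\begin{lemma}\label{bigdomain}
Let $[a,b]$ be a regular interval with top $N$, and let $Y\subseteq N_0$ be compact. Suppose there is a smooth family $n_s$ of diffeomorphisms of $f^{-1}(a)$, with $n_0=\id$, for instance the identity. Then there is a complete lift on $\Omega^{a,b}$. In particular, its set $\Omega^c$ contains $Y$.
\end{lemma}

\begin{proof}
We use induction on the number of critical values. If there are none, extend the velocity field of $(y,s)\mapsto(n_s(y),s)$ by the flow.

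For the inductive step, use the notation of Lemma \ref{extension}, and let $Z$ be a complete lift on $\Omega^{a,b}$. That lemma gives lifts $Z'=Z+J\chi c$ on $\Omega^{a,b'}$, although $c$ need not vanish on $S$. They are complete on $\cA(p)$, as in Step 3. On the orbits of $\Omega^{a,b}$ missing $N$ they equal $Z$. It remains to consider the saturation of $N$, which we identify with $N\times\mathbb R$. There both fields are invariant under translation of $\mathbb R$.

Choose $\epsilon>0$ such that $Z$ and $Jc$ are bounded, in this product, over the closed $3\epsilon$-neighborhood of the compact set $S$ in $N$. Take $\chi$ supported in the $\epsilon$-neighborhood. Let $\gamma$ be a maximal integral curve of $Z'$ in $N\times\mathbb R$, and let $s_*$ be an endpoint of its interval.

If $\gamma$ lies over the $2\epsilon$-neighborhood at parameters arbitrarily close to $s_*$, the speed bound keeps it over the $3\epsilon$-neighborhood near $s_*$. Since $N\times\mathbb R$ is complete, $\gamma$ then has a limit at $s_*$. Otherwise $\gamma$ is an integral curve of the complete lift $Z$ near $s_*$, and again has a limit. In either case it can be continued. So $\gamma$ is complete.
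\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1) and (3)]
Start with the constant family and an interval without critical values. If the critical values are bounded below, take this interval below all of them. Apply Lemma \ref{step} repeatedly, alternating directions as long as critical values remain on both sides. Every critical value is eventually included. The changes are made over a locally finite collection of disjoint intervals, so they define a smooth family $g_s$.

On each $M^{a,b}$ this family agrees with that of some stage. Hence it satisfies transversality and Condition (C), and $g_1$ is locally trivial. Let $s>0$. By \eqref{collar}, a path crossing a collar has $g_s$-length at least $\int\sqrt{s\beta}\ge\sqrt s$. An orbit needs time at least $\int s\beta\ge s$ to cross it. Thus a path of finite length, or an orbit segment of finite duration, crosses only finitely many collars. It therefore lies where the family agrees with that of a single stage. This shows that $g_s$ and $X_s$ are complete. So (1) holds and the family is admissible.

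For (3), take a lift on $\Omega^{a,b}$ by Lemma \ref{existence}. By Remark \ref{completeness}, $\Omega^c$ contains the compact set $\bigcup_sK^{a,b}(X_s)\times\{s\}$. The maps $h_s$ of \eqref{Psi} have the required properties.
\end{proof}

The path in \cite[thm.\ 4.1]{qin2} is continuous in the Whitney topology. On a noncompact manifold of finite dimension, such a path is constant outside a compact set. The next example, in the spirit of Peixoto and Pugh \cite{pp}, shows that we cannot require this.

\begin{example}\label{example}
We build a surface with a proper Morse function whose critical points are all saddles. Let $M^{-1,1}$ be a pair of pants with one saddle $p$, near which $X=(x_1,-2x_2)$. Attach $M^{n,n+1}$ and $M^{-n-1,-n}$ alternately, for $n\ge1$, each with one saddle near which $X=(x_1,-x_2)$.

The two separatrices running from a new saddle towards the old part can be made to meet its boundary at any two given points. Choose these points off the earlier separatrices, so that transversality holds. Choose them also so that the descending separatrices of the upper saddles are dense in $f^{-1}(1)$, and the ascending separatrices of the lower saddles are dense in $f^{-1}(-1)$. The flow identifies any two regular levels up to finite sets. So, for each $n$, the separatrices of the saddles outside $M^{-n,n}$ give dense sets $D^\pm\subseteq f^{-1}(\pm n)$, where $D^+$ comes from the upper saddles and $D^-$ from the lower ones.

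Suppose $X_s$ is a regular path from $X$ which is constant outside $M^{-n,n}$. An ascending separatrix of $p$ meets $f^{-1}(n)$ at a point which depends continuously on $s$ and avoids $D^+$. So this point $x_0$ is constant. Let $T_s$ be the flow map from level $n$ to level $-n$. For $x\in D^+$, the point $T_s(x)$ is defined for all $s$ and avoids $D^-$, so it is constant too. Hence $T_1=T_0$ on a punctured neighborhood of $x_0$.

As $x\to x_0$ from one side, the distance from $T_0(x)$ to its limit is comparable to $|x-x_0|^2$. If $X_1$ were trivial near $p$, the corresponding distance for $T_1$ would be comparable to $|x-x_0|$. Thus $X_1$ is not locally trivial.
\end{example}

\section{Topological Equivalence}\label{sec_equiv}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Run the construction of Section \ref{sec_path}, starting with the complete lift $\partial_s$. If the critical values are bounded below, all steps are upward. If $\dim M<\infty$, then $(M,-f)$ is also a CF pair, and we perform each downward step as an upward step for $-f$. In both cases, Lemma \ref{step} gives each stage a complete lift, obtained from the previous one by corrections to which Lemma \ref{small} applies. As in Step 3, we identify the set $\Omega^{a,b}$ of a stage with that of the final family. These sets exhaust $M\times I$, because the endpoints of the range of $f$ on an orbit are critical values or infinite. If there are finitely many steps, the last lift finishes the proof.

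Otherwise, number the corrections $m=1,2,\dots$. Let $[a_m,b_m]$ be the interval on which the $m$-th is made, and put $U_m=\Omega_0^{a_m,b_m}\times I$. Let $\Psi_m:U_m\to\Omega^{a_m,b_m}$ be the homeomorphism before that correction. Then
\[
\Psi_{m+1}=\Psi_m\theta_m\quad\text{on }U_m,
\]
where $\theta_m$ is chosen from a sequence $\theta_{m,j}$ as in Lemma \ref{small}. For $n\le m$, the set $U_n$ is a union of strata of $U_m$, so $\theta_m$ preserves it. Put $\Theta_{n,m}=\theta_n\cdots\theta_m$ on $U_n$, and $\Theta_{n,n-1}=\id$.

In the rest of this proof, $\phi_t$ is the flow of $X$. Let
\[
\tau_n(x)=\min\{|t|:\phi_tx\in M^{a_n,b_n}\times I\}.
\]
This function is continuous on $U_n$. Since $U_n$ is open in a completely metrizable space, it has a complete compatible metric $d_n$ with $d_n(x,y)\ge|\tau_n(x)-\tau_n(y)|$. We choose $\theta_m$ such that, whenever $n\le m$ and $\tau_n(x)\le1$,
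\begin{equation}\label{cauchy}
d_n(\theta_m^{-1}x,x)\le2^{-m},\qquad d_n(\Theta_{n,m-1}\theta_mx,\Theta_{n,m-1}x)\le2^{-m}.
\end{equation}
Every $\theta_{m,j}$ with $j$ large has this property. Otherwise, for some $n$ and infinitely many $j$, it fails at a point $x_j=\phi_{t_j}x_j'$, with $|t_j|\le1$ and $x_j'\in M^{a_n,b_n}\times I$. Then $\theta_{m,j}$ moves $x_j'$. By Lemma \ref{small}, the points $x_j$ and $\theta_{m,j}^{\pm1}x_j$ subconverge to a common point of $U_n$. This contradicts the failure of \eqref{cauchy}. Note that the choice depends only on data fixed before the $m$-th correction is made.

Fix $n$. By the second inequality, $\Theta_{n,m}$ converges uniformly on $M^{a_n,b_n}\times I$ as $m\to\infty$. For $x$ in this set, the first inequality shows inductively that
\[
\tau_n(\Theta_{n,m}^{-1}x)\le\sum_{k=n}^m2^{-k}<1.
\]
So it applies at every step, and $\Theta_{n,m}^{-1}$ also converges uniformly there.

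Each point of $U_n$ has a neighborhood which some $\phi_t$ carries into $M^{a_n,b_n}\times I$, and all these maps commute with the flow. Hence the limits $\Theta_n^{\pm}=\lim_m\Theta_{n,m}^{\pm1}$ exist and are continuous on $U_n$. Moreover, $x_m\to x$ implies $\Theta_{n,m}^{\pm1}x_m\to\Theta_n^\pm x$. It follows that $\Theta_n^+$ and $\Theta_n^-$ are inverse to each other.

Thus $\Psi_\infty=\lim_m\Psi_m$ exists, and on $U_n$ it is the homeomorphism $\Psi_n\Theta_n^+$ onto $\Omega^{a_n,b_n}$. These open sets exhaust the domain and the range. So $\Psi_\infty(x,s)=(h_s(x),s)$ is a homeomorphism of $M\times I$. We have $h_0=\id$, and $h_s$ conjugates $X$ to $X_s$. Finally, if $p,q\in M^{a_n,b_n}$, then every $\theta_m$ with $m\ge n$ is the identity on $\cW(p,q;X)\times I$. There $\Psi_\infty=\Psi_n$, which is a diffeomorphism onto the corresponding stratum.
\end{proof}

\begin{remark}
The conjugacy cannot in general be bi-Lipschitz, even on a circle. A bi-Lipschitz conjugacy preserves the exponential rate at which an orbit approaches a critical point. For a locally trivial metric this rate is always $1$.
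\end{remark}

\section{Moduli Spaces and CW Structures}\label{sec_moduli}

We recall the compactifications from \cite[sec.\ 3]{qin1} and \cite[sec.\ 6]{qin2}. The space $\overline{\cM(p,q)}$ consists of the possibly broken orbits $\Gamma$ from $p$ to $q$. Convergence means convergence of the intersection points with each regular level between $f(q)$ and $f(p)$. When $f$ is bounded below, $\overline{\cD(p)}$ consists of the pairs $(\Gamma,x)$, where $\Gamma$ is a possibly broken orbit from $p$ to the point $x$. Here $(\Gamma_j,x_j)\to(\Gamma,x)$ means that $x_j\to x$, and that the intersection points with each regular level in $(f(x),f(p))$ converge. The evaluation map is $e(\Gamma,x)=x$.

For a CF pair with transversality and a locally trivial metric, both statements of Theorem \ref{thmB} are proved in \cite[thm.\ 3.3, 3.4, 3.7 and 3.8]{qin1}.

\begin{proof}[Proof of Theorem \ref{thmB}]
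By Theorem \ref{thmA}(1), those results apply to $g_1$. Take $h=h_1$ from Theorem \ref{thmA}(3), for an interval containing all the critical values concerned. It induces bijections
\[
h_*(\Gamma)=h(\Gamma),\qquad h_*(\Gamma,x)=(h(\Gamma),h(x))
\]
from the compactified spaces of $X$ to those of $X_1$. We check that they are homeomorphisms, as in \cite[sec.\ 6]{qin2}.

Let $c$ be a regular value. If $y\in f^{-1}(c)$ lies on an orbit from $r$ to $r'$, then $h(y)$ lies on an orbit of $X_1$ from $r$ to $r'$. That orbit crosses $f^{-1}(c)$ transversally, at a point depending continuously on $y$. So $h_*$ is continuous on $\overline{\cM(p,q)}$.

For $\overline{\cD(p)}$, let $(\Gamma_j,x_j)\to(\Gamma,x)$ and $f(h(x))<c<f(p)$. If $c>f(x)$, the same argument applies. If $c\le f(x)$, the backward orbit of $h(x)$ crosses $f^{-1}(c)$. The crossing points of the orbits of $h(x_j)$ then converge to that crossing point. Thus $h_*$ is continuous. The same reasoning applies to $h^{-1}$.

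Transport the smooth structure of $\overline{\cM(p,q)}$ from $X_1$ to $X$ by $h_*$. Since $h$ is a diffeomorphism on each $\cW(r,r')$, it induces a diffeomorphism on each $\cM(r,r')$. So the strata receive their natural smooth structures, which proves (1). Finally, $h$ is a homeomorphism between the two spaces $K^a$, it preserves the descending manifolds, and $e\circ h_*=h\circ e$. This proves (2).
\end{proof}

\end{document}
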